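\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\mi}{\mathrm i}
\DeclareMathOperator{\Ut}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ot}{O}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}

\title{Isospectral families of elliptic CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(n)$ be the largest number of pairwise non-equivalent elliptic CR manifolds of dimension $2n-1$ whose Kohn Laplacians have the same spectrum. We prove that $N(n)$ is finite for every $n$. We show that $N(2)=1$, so that the spectrum determines an elliptic CR manifold of dimension three. We show that $N(3)=2$ and list all the isospectral pairs of dimension five. For large $n$ we obtain $n^{\frac23\log n}\le N(n)\le n^{Cn}$. The rigidity results rest on a necessary and sufficient condition for isospectrality.
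\end{abstract}

\maketitle

\section{Introduction}

A basic problem of inverse spectral geometry is to decide which spaces are determined by the spectrum of a natural operator and, when uniqueness fails, to measure by how much. Quotients of spheres are a classical testing ground. The Laplace--Beltrami spectrum distinguishes them in dimension three \cite{IY,Ya,IkI}, but not in dimension five \cite{IkLens}. Later constructions can be found in \cite{LMR,DD,CL,Co}.

This article concerns the Kohn Laplacian on elliptic CR manifolds, that is, on quotients $S^{2n-1}/\Gamma$ by finite groups $\Gamma\subset\Ut(n)$ acting freely. Fan, Kim, Plzak, Shors, Sottile and Zeytuncu \cite{Fan} conjectured that its spectrum determines a $3$-dimensional CR lens space, and proved this for fundamental groups of prime order. Gutierrez, Lauret and Rossetti \cite{GLR} found the first CR isospectral non-equivalent examples. They obtained pairs in every odd dimension $2n-1\ge5$, and families with $n/2$ members when $n+3$ is prime. All their examples come from a sufficient condition, the equality of a generating function $F_\Gamma(z,w)$.

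Our aim is to determine how far the spectrum is from being a complete invariant. Let $N(n)$ be the supremum of the sizes of the families of mutually CR isospectral, pairwise non-equivalent elliptic CR manifolds of dimension $2n-1$. We know of no earlier upper bound for $N(n)$ in any dimension. The main result is that
\[
N(2)=1,\qquad N(3)=2,\qquad n^{\frac23\log n}\le N(n)\le n^{Cn},
\]
where $C$ is an absolute constant, the upper bound holds for all $n$, and the lower bound holds for all large $n$.

After the preliminaries in Section~\ref{sec:prelim}, we characterize CR isospectrality in Section~\ref{sec:criterion} (Theorem~\ref{thm:criterion}). In particular, the spectrum determines $|\Gamma|$, and it determines $F_\Gamma$ whenever $4(n-1)$ does not divide $|\Gamma|$.

Section~\ref{sec:three} treats dimension three. Theorem~\ref{thm:three} proves the conjecture of \cite{Fan}, which is also \cite[Problem~5.3]{GLR}, and extends it to arbitrary fundamental groups. Thus five is the lowest dimension in which isospectral examples exist.

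The lower bound is proved in Section~\ref{sec:large} by an explicit family of lens spaces (Theorem~\ref{thm:large} and Corollary~\ref{cor:large}). Its members are pairwise non-homeomorphic, and they are also Laplace--Beltrami isospectral. The upper bound is Theorem~\ref{thm:upper}, in Section~\ref{sec:upper}.

Section~\ref{sec:five} classifies the CR isospectral lens spaces of dimension five (Theorem~\ref{thm:five}). They are exactly the pairs that DeFord and Doyle \cite{DD} studied in the Riemannian setting. Section~\ref{sec:noncyclic} completes the classification for non-cyclic groups, and shows that non-cyclic examples exist precisely when $n\ge3$.

Two matters are not settled here: the true growth of $N(n)$, and whether the spectrum determines $F_\Gamma$ for the remaining orders when $n\ge4$. They are stated as Questions~\ref{q:F} and~\ref{q:growth}.

\section{Preliminaries}\label{sec:prelim}

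This section fixes the notation, collects the facts on finite groups that we use, and expands the multiplicities in partial fractions. Throughout, $n\ge2$, $\xi_k=e^{2\pi\mi/k}$, $\mu_k=\langle\xi_k\rangle$ and $\Z_k=\Z/k\Z$.

\subsection{Elliptic CR manifolds and lens spaces}

Let $\FF_n$ be the set of finite subgroups of $\Ut(n)$ acting freely on $S^{2n-1}$. If $\gamma\in\Gamma\in\FF_n$, then \emph{every eigenvalue of $\gamma$ has the same order as $\gamma$}. The quotient $M_\Gamma=S^{2n-1}/\Gamma$ carries the CR structure and the metric induced from the sphere. Two such quotients are equivalent, that is, CR diffeomorphic, if and only if the groups are conjugate in $\Ut(n)$ \cite[Thm.~2.2]{GLR}.

For $s\in(\Z_k^\times)^n$, let $\Gamma_{k,s}$ be the group generated by $\diag(\xi_k^{s_1},\dots,\xi_k^{s_n})$, and let $L(k;s)$ be the corresponding lens space. We write $s\sim s'$ if $s'$ arises from $s$ by permuting the entries and multiplying them by a common unit. Then $L(k;s)$ and $L(k;s')$ are equivalent if and only if $s\sim s'$. They are homeomorphic if and only if this holds after changing the signs of some entries \cite[Props.~2.5, 2.6]{GLR}.

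\subsection{Groups acting freely}

The first two facts below are in \cite[Ch.~5--6]{Wolf}, and the third is in \cite[Satz~2.9]{Br}. Let $\Gamma\in\FF_n$.

\smallskip\noindent\textbf{(G1)} Abelian subgroups of $\Gamma$ are cyclic, and Sylow subgroups are cyclic or generalized quaternion. Moreover, $\Gamma$ has a normal subgroup with cyclic Sylow subgroups whose index is at most an absolute constant $c_0$.

\smallskip\noindent\textbf{(G2)} If all Sylow subgroups of $\Gamma$ are cyclic, then
\[
\Gamma\cong\langle A,B: A^a=B^{bd}=1,\ BAB^{-1}=A^\rho\rangle,
\]
where $\gcd(a,bd(\rho-1))=1$, $d$ is the order of $\rho$ modulo $a$, and every prime factor of $d$ divides $b$. The centralizer of the commutator subgroup $\langle A\rangle$ is $\langle A,B^d\rangle$, which is cyclic of index $d$. The irreducible fixed point free representations have degree $d$, so $d\mid n$. Up to conjugacy, their images are the groups $\Gamma(a,b,\rho,l)\in\FF_d$, with $\gcd(l,b)=1$, generated by
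\[
A=\diag(\xi_a,\xi_a^{\rho},\dots,\xi_a^{\rho^{d-1}}),\qquad
B=\begin{pmatrix}0&I_{d-1}\\ \xi_b^l&0\end{pmatrix}.
\]
All parameters satisfying these conditions occur.

\smallskip\noindent\textbf{(G3)} If $n=2$ and $\Gamma$ is not cyclic, then its scalar matrices form a group $Z=\mu_{2j}$, and $\Gamma/Z$ is dihedral of order $2b$ with $b\ge2$, tetrahedral, octahedral or icosahedral. The integer $j$ and the type of $\Gamma/Z$ determine $\Gamma$ up to conjugacy. If $j=1$, then $\Gamma\subset\SU(2)$. In the dihedral case with $b$ even, $\Gamma$ contains a binary dihedral subgroup of $\SU(2)$ of order $4b$.

\subsection{The spectrum of the Kohn Laplacian}

Let $\HH_{p,q}$ be the space of harmonic polynomials of bidegree $(p,q)$ on $\C^n$. The Kohn Laplacian acts on it by the scalar $2q(p+n-1)$ \cite{Fo}. Hence $0$ has infinite multiplicity on every $M_\Gamma$, and for $r\ge1$ the eigenvalue $2r$ has multiplicity $\sum_{q(p+n-1)=r}\dim\HH_{p,q}^\Gamma$. Two quotients are \emph{CR isospectral} if these numbers agree. This is clearly the case if they have the same function $F_\Gamma(z,w)=\sum_{p,q\ge0}\dim\HH_{p,q}^\Gamma\,z^pw^q$.

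For $\gamma\in\Ut(n)$, let $(h_p(\gamma))_{p\in\Z}$ be the solution of the linear recurrence with characteristic polynomial $\det(X-\gamma)$ such that
\begin{equation}\label{eq:initial}
h_0(\gamma)=1,\qquad h_p(\gamma)=0\quad\text{for }-n<p<0.
\end{equation}
Then $\sum_{p\ge0}h_p(\gamma)z^p=\det(1-z\gamma)^{-1}$. By partial fractions,
\[
h_p(\gamma)=\sum_xP_x^\gamma(p)\,x^p,
\]
where $x$ runs over the distinct eigenvalues, and the degree of the polynomial $P_x^\gamma$ is the multiplicity of $x$ minus one. If $x$ is simple, then $P_x^\gamma=\prod_y(1-y/x)^{-1}$, with $y$ running over the other eigenvalues. We put $P_x^\gamma=0$ when $x$ is not an eigenvalue. For $p,q\in\Z$, set
\[
\chi_{p,q}(\gamma)=h_p(\gamma)\overline{h_q(\gamma)}-h_{p-1}(\gamma)\overline{h_{q-1}(\gamma)},\qquad
D_\Gamma(p,q)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\chi_{p,q}(\gamma).
\]
For $p,q\ge0$, $\chi_{p,q}(\gamma)$ is the trace of $\gamma^{-1}$ on $\HH_{p,q}$, so $D_\Gamma(p,q)=\dim\HH_{p,q}^\Gamma$ (cf.\ \cite[Thm.~3.1]{GLR}). The substitution $\gamma\mapsto\gamma^{-1}$ and \eqref{eq:initial} give
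\begin{equation}\label{eq:sym}
D_\Gamma(p,q)=D_\Gamma(q,p),\qquad D_\Gamma(p,q)=0\quad\text{for }1-n<p<0.
\end{equation}

We can now write $|\Gamma|D_\Gamma(p,q)=\sum_{x,y}c^\Gamma_{x,y}(p,q)\,x^py^{-q}$, with the polynomials
\begin{equation}\label{eq:c}
\begin{aligned}
c_{x,y}^\Gamma(p,q)&=\kappa_{x,y}(p,q)-\tfrac yx\,\kappa_{x,y}(p-1,q-1),\\
\kappa_{x,y}(p,q)&=\sum_{\gamma\in\Gamma}P_x^\gamma(p)\overline{P_y^\gamma(q)}.
\end{aligned}
\end{equation}
An expansion of this kind is determined by its values on any quadrant. Since $\Gamma$ acts freely, $c_{x,y}^\Gamma=0$ unless $x$ and $y$ have the same order $m$, and then only the elements of order $m$ contribute. Sorting by orders and comparing polar coefficients is a method that goes back to \cite{IY}; see also \cite{DD,Fan}.

\section{A characterization of CR isospectrality}\label{sec:criterion}

The multiplicities are sums of $D_\Gamma$ along hyperbolas. The goal of this section is to find what is lost in this summation. The tool is the independence of products of Dirichlet $L$-series, familiar from the theory of Eisenstein series.

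\begin{lemma}\label{lem:divisor}
Let $f(a,b)=\sum f_{x,y}(a,b)x^ay^b$ be a finite sum, where the $f_{x,y}$ are polynomials and, in each term, $x$ and $y$ are roots of unity of the same order. If $\sum_{ab=r}f(a,b)=0$ for all $r\ge1$, the sum being over positive integers, then $f(a,b)=-f(b,a)$ identically.
\end{lemma}

\begin{proof}
Let $K$ be a common multiple of the orders. Consider the arithmetic functions $\psi(a)=a^i\vartheta(a)$, where $i\ge0$ and $\vartheta$ is a primitive Dirichlet character whose conductor $e=e_\psi$ divides $K$. For $e\mid m\mid K$, put
\[
G_{m,\psi}(a)=a^i\sum_{t\in\Z_m^\times}\bar\vartheta(t)\,\xi_m^{ta}.
\]
By the hypothesis on the orders and the orthogonality of characters,
\[
f(a,b)=\sum_{m,\psi,\psi'}\lambda^m_{\psi,\psi'}\,G_{m,\psi}(a)\,G_{m,\psi'}(b),
\]
with the same $m$ in both factors. We must show that $\lambda^m_{\psi,\psi'}+\lambda^m_{\psi',\psi}=0$.

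Since $\vartheta$ is primitive, $\sum_{t\in\Z_e}\bar\vartheta(t)\xi_e^{ta}=g\,\vartheta(a)$ for all $a$, with a Gauss sum $g\ne0$. Detecting the condition $\gcd(t,m/e)=1$ with the M\"obius function $\mu$, we get the Dirichlet convolution $G_{m,\psi}=B_{m,\psi}*\psi$, where
\[
B_{m,\psi}(d)=g\,d^{i+1}\mu\big(\tfrac m{ed}\big)\,\bar\vartheta\big(\tfrac m{ed}\big)\quad\text{if }d\mid\tfrac me,
\]
and $B_{m,\psi}(d)=0$ otherwise. The hypothesis becomes
\begin{equation}\label{eq:conv}
\sum_{\{\psi,\psi'\}}E_{\psi,\psi'}*\psi*\psi'=0,\qquad
E_{\psi,\psi'}=\sum_m(\lambda^m_{\psi,\psi'}+\lambda^m_{\psi',\psi})\,B_{m,\psi}*B_{m,\psi'}.
\end{equation}
Here the first sum is over unordered pairs, and $E_{\psi,\psi}$ is to be halved.

The multiplicative function $\psi*\psi'$ has the value $\psi(\ell)+\psi'(\ell)$ at a prime $\ell$. Suppose two pairs give the same value at all large primes. By Dirichlet's theorem, each class in $\Z_K^\times$ then yields a polynomial identity in $\ell$, and the independence of characters shows that the pairs coincide. So the functions $\phi_1,\phi_2,\dots$ attached to different pairs differ pairwise at infinitely many primes.

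It follows that they are linearly independent on the integers prime to $K$. Otherwise, take a shortest relation $\sum\alpha_j\phi_j(r)=0$ that is valid for all $r$ prime to some integer $K'$. It has at least two terms, say those with $j=1,2$. Choose a prime $\ell\nmid K'$ with $\phi_1(\ell)\ne\phi_2(\ell)$. Then $\sum\alpha_j(\phi_j(\ell)-\phi_1(\ell))\phi_j(r)=0$ for all $r$ prime to $\ell K'$, and this relation is shorter.

Write $r=r_0r_1$, where all prime factors of $r_0$ divide $K$ and $r_1$ is prime to $K$. Each $E=E_{\psi,\psi'}$ is supported on divisors of $K^2$, so
\[
(E*\psi*\psi')(r)=(E*\psi*\psi')(r_0)\cdot(\psi*\psi')(r_1).
\]
Fixing $r_0$ and varying $r_1$, we see that every term in \eqref{eq:conv} vanishes. As $\psi*\psi'$ is invertible under convolution, $E_{\psi,\psi'}=0$. Finally, the largest integer in the support of $B_{m,\psi}*B_{m,\psi'}$ is $m^2/(e_\psi e_{\psi'})$. These integers are different for different $m$, so all the coefficients in $E_{\psi,\psi'}$ vanish.
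\end{proof}

Let $\nu_n=(2n-2)\rad(2n-2)$, where $\rad$ is the product of the prime divisors. This is a multiple of $4(n-1)$, and $\nu_3=8$.

\begin{theorem}\label{thm:criterion}
Let $\Gamma,\Gamma'\in\FF_n$, $u=n-1$ and $\delta=D_\Gamma-D_{\Gamma'}$. Then $M_\Gamma$ and $M_{\Gamma'}$ are CR isospectral if and only if
\begin{equation}\label{eq:criterion}
\delta(p+u,q)+\delta(p,q+u)=0\qquad\text{for all }p,q\ge0.
\end{equation}
In that case the following assertions hold.
\begin{enumerate}
\item $|\Gamma|=|\Gamma'|$.
\item $\delta(p,q)=0$ unless $u$ divides both $p$ and $q$.
\item $c^\Gamma_{x,y}-c^{\Gamma'}_{x,y}$ does not change when $x$ or $y$ is multiplied by an element of $\mu_u$.
\item $c^\Gamma_{x,y}=c^{\Gamma'}_{x,y}$ unless $(xy)^u=-1$ and $\nu_n$ divides the order of $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $f(a,b)=\delta(a-u,b)$. By \eqref{eq:sym}, $f(a,b)=0$ for $0<a<u$, so the difference of the multiplicities of $2r$ is $\sum_{ab=r}f(a,b)$. By Lemma~\ref{lem:divisor} and its obvious converse, isospectrality is equivalent to $f(a,b)+f(b,a)=0$. Since $f(b,a)=\delta(a,b-u)$, this is \eqref{eq:criterion}, which then holds for all $p,q\in\Z$.

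Write $\delta=\sum\delta_{x,y}(p,q)x^py^{-q}$. Condition \eqref{eq:criterion} says that
\begin{equation}\label{eq:termwise}
x^u\delta_{x,y}(p+u,q)+y^{-u}\delta_{x,y}(p,q+u)=0\qquad\text{for all }x,y.
\end{equation}
The terms of top degree show that $\delta_{x,y}=0$ unless $(xy)^u=-1$. In particular $\delta_{1,1}=(|\Gamma|^{-1}-|\Gamma'|^{-1})\dim\HH_{p,q}$ vanishes, which gives (1).

If $p=p_0+ju$ with $-u<p_0<0$, then $\delta(p,q)=(-1)^j\delta(p_0,q+ju)=0$. With the symmetry of $\delta$, this proves (2). Hence $\omega^p\delta=\omega^{-q}\delta=\delta$ for $\omega\in\mu_u$, which is (3).

Suppose that $\delta_{x,y}\ne0$, with $x$ and $y$ of order $m$. By (3), every element of $x\mu_u\cup y^{-1}\mu_u$ has order $m$. This set is the coset $x\mu_{2u}$, because $(xy)^u=-1$. Let $\ell$ be a prime dividing $2u$. If the $\ell$-part of $m$ divided $2u$, the coset would contain an element of order prime to $\ell$ and another of order divisible by $\ell$. So it does not, and therefore $\nu_n\mid m$.
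\end{proof}

Assertion (1) answers \cite[Question~7.6]{GLR}. It was proved for lens spaces in \cite{Fan} by means of a Weyl law, and the case of subgroups of $\SU(2)$ was studied in \cite{Bosch}.

\begin{corollary}\label{cor:F}
Let $\Gamma,\Gamma'\in\FF_n$.
\begin{enumerate}
\item If $\nu_n\nmid|\Gamma|$, then $M_\Gamma$ and $M_{\Gamma'}$ are CR isospectral if and only if $F_\Gamma=F_{\Gamma'}$.
\item In general, $F_\Gamma=F_{\Gamma'}$ if and only if $M_\Gamma$ and $M_{\Gamma'}$ are both CR isospectral and Laplace--Beltrami isospectral.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:criterion}(1) and (4). The Laplace--Beltrami multiplicities are the numbers $\sum_{p+q=l}\dim\HH_{p,q}^\Gamma$, so $F_\Gamma$ determines both spectra. Conversely, suppose that both spectra agree. We have $\delta(iu,ju)=(-1)^j\delta((i+j)u,0)$, and $\delta$ vanishes at all other points. For odd $l$, symmetry gives $\delta(lu,0)=0$. For even $l$, we get $\delta(lu,0)=\sum_{p+q=lu}\delta(p,q)=0$.
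\end{proof}

We shall see that the spectrum always determines $F_\Gamma$ when $n\le3$. What remains of \cite[Question~2.11]{GLR} is therefore the following.

\begin{question}\label{q:F}
Does the spectrum determine $F_\Gamma$ when $n\ge4$ and $\nu_n$ divides $|\Gamma|$?
\end{question}

\section{Spectral rigidity in dimension three}\label{sec:three}

For $n=2$, Theorem~\ref{thm:criterion} recovers all the elements of $\Gamma$ up to conjugacy, except those of determinant $-1$. We show that this is enough.

\begin{theorem}\label{thm:three}
Two CR isospectral elliptic CR manifolds of dimension three are equivalent. In other words, $N(2)=1$.
\end{theorem}

\begin{proof}
Let $\Gamma,\Gamma'\in\FF_2$ be the groups. By \eqref{eq:c}, an element with eigenvalues $x\ne y$ contributes $(1-y/x)^{-1}$ to $c_{x,y}$ and nothing to $c_{x,x}$, while $xI$ contributes $p+q+1$ to $c_{x,x}$. By Theorem~\ref{thm:criterion}, each conjugacy class of $\Ut(2)$ of determinant other than $-1$ meets $\Gamma$ and $\Gamma'$ in equally many elements. Since $|\Gamma|=|\Gamma'|$, the groups also have equally many elements of determinant $-1$.

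Suppose first that $\Gamma$ is generated by a diagonal matrix $\gamma$ of order $k$. If $\det\gamma\ne-1$, then $\Gamma'$ contains a conjugate of $\gamma$, and we are done. If $\det\gamma=-1$, we may assume that $\Gamma'\cap\SU(2)=\langle\gamma^2\rangle$, and the other $k/2$ elements of $\Gamma'$ have determinant $-1$. Let $g$ be one of them. If $\gamma^2$ is not scalar, then $g$ is diagonal or antidiagonal, because it normalizes $\langle\gamma^2\rangle$. An antidiagonal $g$ would have eigenvalues $\pm1$, contrary to freeness. In all cases, then, $\Gamma'$ is abelian and hence cyclic. Each of the two groups has a generator with eigenvalue $\xi_k$ and determinant $-1$, so they are conjugate.

Now suppose that neither group is cyclic, and let $Z,Z'$ be the subgroups of scalars. They agree outside $\{\pm\mi I\}$. If $Z\ne Z'$, say $Z=Z'\cup\{\pm\mi I\}$, then $Z'=\{\pm I\}$. By (G3), $\Gamma'\subset\SU(2)$, whereas $\mi I\in\Gamma$ has determinant $-1$. This is impossible, so $Z=Z'$ and $|\Gamma/Z|=|\Gamma'/Z|$.

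The two quotients have the same type unless one is dihedral with $b\in\{6,12,30\}$ and the other is tetrahedral, octahedral or icosahedral. In that case the first group contains an element of determinant $1$ whose order modulo scalars is $b$. The second would contain a conjugate of it, but its elements have order at most $5$ modulo scalars. Hence the types agree, and (G3) finishes the proof.
\end{proof}

\begin{remark}
Freeness is essential here. For $\Gamma=\langle\mi I\rangle$ and $\Gamma'=\{\diag(\pm1,\pm1)\}$, one computes
\[
4\,\delta(a-1,b)=2(a+b)\sin\tfrac{\pi(a-b)}2+(-1)^a-(-1)^b.
\]
This is antisymmetric and nonzero. So the lens space $L(4;1,1)$ is CR isospectral to the singular orbifold $S^3/\Gamma'$, although $F_\Gamma\ne F_{\Gamma'}$.
\end{remark}

\section{Large mutually CR isospectral families}\label{sec:large}

In this section we prove the lower bound for $N(n)$. We follow Ikeda's idea \cite{IkLens} of describing a lens space by the parameters that it omits. In \cite[\S4]{GLR} and \cite{Co}, two omitted units modulo a prime are allowed to vary. We work modulo the square of a prime, and let logarithmically many omitted units vary independently.

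Let $\ell$ be an odd prime, and let $e\ge1$ and $f\ge2$ be integers with
\begin{equation}\label{eq:ef}
2^e(f+1)\le\ell.
\end{equation}
Put $\beta_0=1$ and $\beta_i=2^{i-1}(f+1)$ for $1\le i\le e$. These are distinct integers between $0$ and $\ell/2$. Let $C_i\subset\Z_{\ell^2}^\times$ consist of the $\ell$ residues congruent to $\beta_i$ modulo $\ell$, and fix a subset $B_0\subset C_0$ with $f$ elements. For $b\in C_1\times\dots\times C_e$, set
\[
S_b=(C_0\cup\dots\cup C_e)\smallsetminus(B_0\cup\{b_1,\dots,b_e\}).
\]
This set has $n=(e+1)\ell-e-f$ elements.

\begin{theorem}\label{thm:large}
The $\ell^e$ lens spaces $L(\ell^2;S_b)$ have the same generating function, so they are mutually CR isospectral and Laplace--Beltrami isospectral. No two of them are homeomorphic.
\end{theorem}

\begin{proof}
We have
\[
\frac{\ell^2F(z,w)}{1-zw}=\sum_{x\in\mu_{\ell^2}}\ \prod_{s\in S_b}\frac1{(1-zx^s)(1-wx^{-s})}.
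\]
The terms with $x^\ell=1$ do not depend on $b$, because $S_b$ modulo $\ell$ does not. For a primitive $x$, we have $\prod_{s\in C_i}(1-zx^s)=1-z^\ell x^{\ell\beta_i}$, so the corresponding term is
\[
\frac{\prod_{s\in B_0}(1-zx^s)(1-wx^{-s})\ \prod_{i=1}^e(1+zw-zx^{b_i}-wx^{-b_i})}
{\prod_{i=0}^e(1-z^\ell x^{\ell\beta_i})(1-w^\ell x^{-\ell\beta_i})}.
\]
Sum over a coset $x\mu_\ell$. The denominator is constant on it, and a power of $x$ in the numerator sums to zero unless its exponent is divisible by $\ell$. Modulo $\ell$, the exponents are $j+\sum_{i=1}^e\epsilon_i\beta_i$, with $|j|\le f$ and $\epsilon_i\in\{0,\pm1\}$. If some $\epsilon_i$ is nonzero, then
\[
f+1\le\Big|\sum\epsilon_i\beta_i\Big|\le(2^e-1)(f+1),
\]
and \eqref{eq:ef} gives $0<|j+\sum\epsilon_i\beta_i|<\ell$. So the second product in the numerator may be replaced by $(1+zw)^e$, and $F$ does not depend on $b$.

If the spaces for $b$ and $b'$ are homeomorphic, then some unit $c$ maps $S_b\cup-S_b$ onto $S_{b'}\cup-S_{b'}$. The classes $\pm C_i$ are all distinct, and $\pm C_0$ are the only classes modulo $\ell$ that meet these sets in exactly $\ell-f$ points. Replacing $c$ by $-c$ if necessary, we get $c\in C_0$ and $cB_0=B_0$. Now $C_0$ is a group of prime order and $B_0$ is a nonempty proper subset. Hence $c=1$ and $b=b'$.
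\end{proof}

\begin{corollary}\label{cor:large}
For all sufficiently large $n$, one has $N(n)\ge n^{\frac23\log n}$.
\end{corollary}

\begin{proof}
Let $e=\lfloor0.47\log_2n\rfloor$ and $y=(n+e+2)/(e+1)$, and let $\ell$ be the least prime with $\ell\ge y$. By the theorem of Baker, Harman and Pintz \cite{BHP}, $\ell-y=O(y^{0.525})$. Hence $f=(e+1)\ell-e-n$ satisfies $f\ge2$ and $2^e(f+1)=O(n^{0.995}\log n)$, so \eqref{eq:ef} holds for large $n$. Finally, $\log\ell^e\sim(0.47/\log2)\log^2n$, and $0.47/\log2>2/3$.
\end{proof}

\begin{example}
The parameters $(\ell,e,f)=(13,2,2)$ give $169$ lens spaces of dimension $69$, and $(29,3,2)$ give $24389$ of dimension $221$. In the neighbouring dimensions $67$ and $219$, the families of \cite[\S4]{GLR} have $17$ and $55$ members.
\end{example}

\section{A bound for isospectral families in each dimension}\label{sec:upper}

The purpose of this section is to bound $N(n)$ independently of the order of the groups. For $s\in(\Z_m^\times)^n$, let $V(s)$ consist of $1$ and of those $t\in\Z_m^\times$ such that $c^{\Gamma_{m,s}}_{x,x^t}\ne0$ for some $x$ of order $m$. Every element of $V(s)$ is a ratio $s_j/s_i$, but a ratio may be missing from $V(s)$ because of cancellation. A positivity argument shows that enough ratios survive. Hypothesis (a) below says that $s_i\mapsto s'_i$ is a homomorphism in the sense of Freiman.

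\begin{lemma}\label{lem:twist}
Let $s,s'\in(\Z_m^\times)^n$ satisfy, for all indices:
\begin{enumerate}
\item[(a)] if $s_j/s_i=s_l/s_h$, then $s'_j/s'_i=s'_l/s'_h$;
\item[(b)] if $s_j/s_i\in V(s)$, then $s'_j/s'_i=s_j/s_i$.
\end{enumerate}
Then $s'$ is a scalar multiple of $s$.
\end{lemma}

\begin{proof}
Fix a character $\vartheta$ of $\Z_m^\times$ and put $\epsilon_i=\vartheta(s'_i/s_i)$. It suffices to show that all the $\epsilon_i$ are equal. By (a), $\epsilon_i\bar\epsilon_j=\phi(s_j/s_i)$ for some function $\phi$, and by (b), $\phi=1$ on $V(s)$. In particular, $\epsilon_i$ depends only on $s_i$.

For a generator $\gamma=\diag(\zeta^{s_1},\dots,\zeta^{s_n})$ of $\Gamma_{m,s}$, define
\[
g_p(\gamma)=\sum_x\epsilon(x)P_x^\gamma(p)x^p,\qquad\text{where }\epsilon(\zeta^{s_i})=\epsilon_i.
\]
Summing over the generators, we obtain
\[
\sum_\gamma|g_p(\gamma)|^2=\sum_x\sum_t\phi(t)\,\kappa_{x,x^t}(p,p)\,x^{(1-t)p},
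\]
where $x$ runs over the roots of unity of order $m$ and $t$ over the ratios. If $t\notin V(s)$, then $x^t\ne x$ and $c_{x,x^t}=0$, so the terms of top degree in \eqref{eq:c} show that $\kappa_{x,x^t}=0$. We may therefore replace $\phi$ by $1$, which gives
\[
\sum_\gamma|g_p(\gamma)|^2=\sum_\gamma|h_p(\gamma)|^2.
\]
By \eqref{eq:initial}, $g_p(\gamma)=0$ for $-n<p<0$. The sequence $g_p(\gamma)$ satisfies the same recurrence of order $n$ as $h_p(\gamma)$, so $g_p(\gamma)=g_0(\gamma)h_p(\gamma)$ for all $p$. Thus $\epsilon_i=g_0(\gamma)$ for every $i$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $W\subset\Z_m^\times$ have at most $n^2$ elements. There are at most $n^{13n}$ tuples $s\in(\Z_m^\times)^n$ with $s_1=1$ and $V(s)\subset W$.
\end{proposition}

\begin{proof}
Consider the equations $X_jX_i^{-1}X_l^{-1}X_h=1$ and $X_jX_i^{-1}=w$, with $w\in W$, in unknowns $X_2,\dots,X_n\in\Z_m^\times$, where $X_1=1$. There are at most $2n^4$ of them. By Lemma~\ref{lem:twist}, $s$ is the only common solution of those that it satisfies.

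The exponent vectors of the equations satisfied by $s$ have length at most $\sqrt8$. They generate a lattice $\Lambda\subset\Z^{n-1}$ of some rank $r\le n-1$, and of covolume at least $1$ in its span. Choose $r$ independent ones among these vectors. By Hadamard's inequality, they generate a subgroup of index at most $2^{3r/2}$ in $\Lambda$. Adding a vector outside the subgroup at least halves the index, so at most $5(n-1)/2$ of the vectors generate $\Lambda$.

If $s'$ solves the corresponding equations, then $s'/s$ is annihilated by $\Lambda$. So $s'$ solves every equation that $s$ does, and $s'=s$. The number of tuples is therefore at most $(2n^4)^{5(n-1)/2}\le n^{13n}$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that $N(n)\le n^{Cn}$ for all $n\ge2$. For families of lens spaces one may take $C=13$.
\end{theorem}

\begin{proof}
Fix a CR isospectral family. Its groups have the same order. We first claim that each of them, say $\Gamma$, has a normal cyclic subgroup $H$ of index at most $J=2c_0n$ that contains all the elements of $\Gamma$ of order $|H|$.

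By (G1) and (G2), there is a normal cyclic subgroup of index at most $c_0n$. Call it $H$, unless its order is $4$ modulo $8$, in which case let $H$ be its subgroup of index two. For each prime $\ell$, the $\ell$-part $H_\ell$ lies in every Sylow $\ell$-subgroup of $\Gamma$, and $|H_\ell|\ne4$. A cyclic or generalized quaternion $\ell$-group has at most one cyclic subgroup of each order other than $4$. So the $\ell$-part of any element of order $|H|$ lies in $H_\ell$, which proves the claim. When $\Gamma$ is cyclic we take $H=\Gamma$.

There are at most $J$ possible values of $m=|H|$. Fix one, and conjugate so that $H=\Gamma_{m,s}$ with $s_1=1$. By the claim, $c^\Gamma_{x,y}=c^H_{x,y}$ for $x,y$ of order $m$. If $s^0$ comes from one fixed member with this value of $m$, then Theorem~\ref{thm:criterion}(4) gives
\[
V(s)\subset V(s^0)\cup\{t:\xi_m^{(n-1)(1+t)}=-1\}.
\]
The right-hand side has at most $(n^2-n+1)+(n-1)=n^2$ elements. By Proposition~\ref{prop:count}, there are at most $n^{13n}$ possibilities for $s$. This settles the case of lens spaces.

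It remains to count the groups $\Gamma$ with a given $H$. The quotient $Q=\Gamma/H$ has order at most $J$, so it has $\exp(O(\log^3J))$ possible isomorphism types \cite{Py}. It is generated by at most $\log_2J$ elements, and it acts on $H$ through units that permute the entries of $s$. There are at most $n$ such units, hence at most $n^{\log_2J}$ actions.

Given the action, the extensions are classified by $\mathrm H^2(Q,H)$. This group embeds in the product of the groups $\mathrm H^2(P,H)$, with one Sylow subgroup $P$ for each prime. Each $P$ has a power-commutator presentation with $r\le(\log_2J)^2$ relations. So $\mathrm H^2(P,H)$ is a subquotient of $H^r$, and it is annihilated by $|P|$. It follows that $|\mathrm H^2(Q,H)|\le J^{(\log_2J)^2}$.

Finally, fix the extension $\Gamma$. By Frobenius reciprocity, the irreducible constituents of $\C^n$ occur in the representation induced from $\C^n|_H$, whose dimension is at most $nJ$. This leaves at most $(nJ+1)^n$ representations up to equivalence. The product of all these bounds is $n^{O(n)}$.
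\end{proof}

\begin{question}\label{q:growth}
What is the order of growth of $\log N(n)$? Our results place it between $\log^2n$ and $n\log n$.
\end{question}

\section{CR isospectral lens spaces of dimension five}\label{sec:five}

This section determines all the CR isospectral lens spaces with $n=3$. The pairs that appear were introduced in the Riemannian setting in \cite{LMR,DD}. Their CR isospectrality for $k=r^2$ with $r$ odd is \cite[Thm.~6.1]{GLR}. The main point is that there are no others.

\begin{theorem}\label{thm:five}
Two $5$-dimensional CR lens spaces are CR isospectral and not equivalent if and only if they are equivalent to a pair
\[
L^\pm=L\big(k;\,1\pm a_1\tfrac kr,\,1\pm a_2\tfrac kr,\,1\pm a_3\tfrac kr\big),
\]
where $r^2\mid k$ and, whenever $\{i,j,l\}=\{1,2,3\}$,
\begin{equation}\label{eq:five}
\gcd(a_i-a_j,r)\le2,\qquad a_i+a_j\not\equiv2a_l\pmod r.
\end{equation}
The two spaces have the same generating function, and no third CR lens space, up to equivalence, shares their spectrum.
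\end{theorem}

The proof needs some preparation. Suppose that $L(k;s)$ and $L(k;s')$ are CR isospectral. For each $m\mid k$, so are $L(m;s)$ and $L(m;s')$, because condition \eqref{eq:termwise} treats each order separately. The dimension of the invariants of $\Gamma_{m,s}$ in $\HH_{1,1}$ is $\#\{(i,j):s_i\equiv s_j\bmod m\}-1$. Theorem~\ref{thm:criterion}(2) therefore gives:
\begin{equation}\label{eq:pattern}
\text{$s$ and $s'$ have equally many distinct entries modulo each $m\mid k$.}
\end{equation}
Write $\xi=\xi_k$ and $c_s(t)=c^{\Gamma_{k,s}}_{\xi,\xi^t}$. Put $T=\{-1\pm k/4\}$ if $8\mid k$, and $T=\emptyset$ otherwise. By Theorem~\ref{thm:criterion}(3) and (4), there is a polynomial $\Delta$, taken to be $0$ if $T=\emptyset$, such that
\begin{equation}\label{eq:Delta}
c_s(t)-c_{s'}(t)=\begin{cases}\Delta&\text{if }t\in T,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:repeated}
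If $s$ has a repeated entry, then $s\sim s'$.
\end{lemma}

\begin{proof}
By \eqref{eq:pattern}, we may assume that $s=(1,1,t)$ and $s'=(1,1,t')$ with $t,t'\ne1$. By \eqref{eq:c}, for $v\ne1$ the polynomial $c_s(v)$ depends on $p$ only when $v=t$. In that case the coefficient of $p$ is $(1-\eta)^{-2}$, where $\eta=\xi^{t-1}$. So $t\ne t'$ forces $\{t,t'\}=T$. Computing the coefficient of $p$ in $\Delta$ at $t$ and at $t'$ gives $(1-\eta)^{-2}=-(1+\eta)^{-2}$, that is, $\eta^2=-1$. But $\eta^2=-\xi^{-4}$ and $8\mid k$, a contradiction.
\end{proof}

Now let $s$ have distinct entries, and let $R(s)=\{s_j/s_i:i\ne j\}$. To each occurrence $t=s_j/s_i$ we attach the \emph{companion} $v=s_l/s_i$, where $l$ is the third index, so that $s\sim(1,t,v)$. If $x$ has order $k$ and $y=x^t$, then \eqref{eq:c} gives
\begin{equation}\label{eq:three-term}
c^{\Gamma_{k,s}}_{x,y}=\frac{x^2}{x-y}\sum_v\frac1{x+y-x^v-x^{1+t-v}},
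\end{equation}
with one term for each occurrence of $t$. For $t\notin R(s)$, including $t=1$, the coefficient is zero. Two terms with companions $v\ne v'$ are equal if and only if
\begin{equation}\label{eq:companion}
v+v'\equiv1+t\pmod k.
\end{equation}
Let $s^{-1}=(s_1^{-1},s_2^{-1},s_3^{-1})$. The ratio $s_j/s_i$ also occurs in $s^{-1}$, with companion $s_j/s_l$. For these two occurrences, \eqref{eq:companion} reads
\begin{equation}\label{eq:square}
(s_l-s_i)(s_l-s_j)\equiv0\pmod k.
\end{equation}

\begin{lemma}\label{lem:visible}
If $t\in R(s)$ and $c_s(t)=0$, then $k$ is even and $t=1+k/2$.
\end{lemma}

\begin{proof}
If $t$ occurs three times, the three companions equal $t^2$. So cancellation requires exactly two occurrences. Their companions are either $v$ and $tv$, with $t^2=1$, or $t^2$ and $t^{-1}$. Call them $v_1,v_2$, and put $x=\xi$, $y=\xi^t$,
\[
\eta_1=\xi^{v_2-v_1},\qquad\eta_2=\xi^{1+t-v_1-v_2}.
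\]
In both cases $\eta_1$ is a power of $y/x$. The two terms are unequal, so $\eta_1,\eta_2\ne1$, and their cancellation means that
\[
2(x+y)=\xi^{v_1}(1+\eta_1)(1+\eta_2).
\]
Suppose that $y\ne-x$. The left-hand side is nonzero and has $2$-adic valuation at least $1$. For a root of unity $\eta\ne\pm1$, the valuation of $1+\eta$ is $1/2$ if $\eta=\pm\mi$, and smaller otherwise. Hence $\eta_1,\eta_2\in\{\pm\mi\}$ and $|x+y|=1$. Then $y/x$ has order $3$, so $\eta_1$ is not a power of it. This contradiction shows that $y=-x$.
\end{proof}

\begin{lemma}\label{lem:Delta}
If $s$ has distinct entries, then $\Delta=0$ and $R(s)=R(s')$.
\end{lemma}

\begin{proof}
For even $k$, the unit $1+k/2$ lies in $R(s)$ exactly when two entries agree modulo $k/2$. So \eqref{eq:pattern}, \eqref{eq:Delta} and Lemma~\ref{lem:visible} give $R(s)\smallsetminus T=R(s')\smallsetminus T$, and $R(s)=R(s')$ if $\Delta=0$. Assume that $\Delta\ne0$. Then $8\mid k$, $s\not\sim s'$ and $T\subset R(s)\cup R(s')$.

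Suppose that $k\equiv8\pmod{16}$. Then $T=\{\tau,\tau'\}$ with $\tau^2=\tau'^2=1$, $\tau\equiv1\pmod8$ and $\tau'\equiv5\pmod8$. If one of the two ratio sets contains $T$, then both tuples are equivalent to three elements of the group $\{1,\tau,\tau',\tau\tau'\}$, and so $s\sim s'$. Otherwise we may assume that $s=(1,\tau,v)$ and $s'=(1,\tau',v')$. The set $R(s)\smallsetminus T=\{v^{\pm1},\tau v^{\pm1}\}$ lies in one class modulo $8$. The set $R(s')\smallsetminus T$ does not, since it contains $v'$ and $\tau'v'$. This is a contradiction.

Suppose that $16\mid k$. Then $T=\{\tau,\tau^{-1}\}$ with $\tau\equiv-1\pmod4$ and $\tau^2=1+k/2$. We may assume that $s=(1,a,\tau)$ with $a\equiv1\pmod4$. By \eqref{eq:pattern} and the equality of the ratios outside $T$, we may take $s'=(1,a,b)$ with $b\equiv-1\pmod 4$, $b\ne\tau$, and
\[
b,\ b/a\in\{\tau^{\pm1},(\tau/a)^{\pm1}\}.
\]

If $a^2\ne1$, then $a$ occurs once in each tuple, so $b+\tau\equiv1+a\pmod k$ by \eqref{eq:companion}. The value $b=\tau^{-1}$ is excluded by the condition on $b/a$. Hence $b=(\tau/a)^{\pm1}\equiv\tau a\pmod8$, and $(\tau-1)(1+a)\equiv0\pmod8$. This is false, since both factors are $2$ modulo $4$.

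If $a^2=1$, then $(1,a,b)\sim(1,a,ab)$. So $s'\sim(1,a,\tau^{-1})=s^{-1}$, and $a\ne\tau^2$ because $s\not\sim s'$. The ratio $\tau/a\notin T$ occurs once in each tuple, and \eqref{eq:square} gives $(1-a)(1-\tau)\equiv0\pmod k$. Since $1-\tau=2(1\pm k/8)$ is twice a unit, we get $a=1+k/2=\tau^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $L(k;s)$ and $L(k;s')$ be CR isospectral with $s\not\sim s'$. By the lemmas, the entries are distinct, $c_s=c_{s'}$, and $R(s)=R(s')=:R$. This set consists of $s_2/s_1$, $s_3/s_2$, $s_1/s_3$ and their inverses. It has fewer than six elements only if two of these three ratios are equal or one of them has order two. We go through the resulting cases.

\emph{Case $|R|\le3$.} Here $R\cup\{1\}$ is a group of order $3$ or $4$. Any two of its subsets of size three are translates of each other, so $s\sim s'$.

\emph{Case $|R|=4$.} Here $s\sim(1,t,t^2)$ with $t$ of order at least $5$, and $s'$ has the same form. Since $s\not\sim s'$ and the ratio sets agree, $s'\sim(1,t^2,t^4)$ and $t^5=1$. There is a divisor $m$ of $k$ modulo which $t$ has order $5$, and which is either a prime $m\ge11$ or a power of $5$. As $m$ is odd, the coefficients $c_{x,y}$ of order $m$ agree for the two groups. Sum $c_{x,y}(p,q)x^py^{-q}$ over $x,y\in\{\xi_m^h:h\in\langle t\rangle\}$. The result is the sum of $\chi_{p,q}$ over the five generators whose eigenvalues lie in this set. Taking $(p,q)=(2,0)$ and $(1,1)$, and writing $\Sigma(j)=\sum_{h\in\langle t\rangle}\xi_m^{hj}$, we obtain
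\[
\Sigma(1+t)=\Sigma(1+t^2),\qquad\operatorname{Re}\Sigma(1-t)=\operatorname{Re}\Sigma(1-t^2).
\]
If $m$ is a power of $5$, then $\omega=\xi_m^{1-t}$ has order $5$, and the second identity is the false statement $\operatorname{Re}\omega=\operatorname{Re}\omega^2$. If $m\ge11$ is prime, the first identity and the linear independence of the primitive $m$-th roots of unity give $1+t^2\equiv t^j+t^{j+1}\pmod m$ for some $j$ modulo $5$. Only $j=3$ is possible. Together with $1+t+\dots+t^4\equiv0$, this yields $\phi:=t+t^{-1}\equiv-1/2$. But $\phi^2+\phi-1\equiv0$, which forces $m=5$.

\emph{Case $|R|=5$.} Here $s\sim(1,a,b)$ with $a^2=1$ and $b^2\notin\{1,a\}$, and necessarily $s'\sim(1,a,b^{-1})$. The ratios $b/a$ and $b$ occur once, so \eqref{eq:square} gives $(a-1)(b-1)\equiv(a-1)(a-b)\equiv0$. Adding, we find $2(a-1)\equiv0$, so $a=1+k/2$. Modulo $k/2$, Lemma~\ref{lem:repeated} gives $(1,1,b)\sim(1,1,b^{-1})$. Hence $b^2\in\{1,a\}$, a contradiction.

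\emph{Case $|R|=6$.} After a permutation, the three cyclic ratios of $s'$ are those of $s$, each raised to a power $\pm1$. Both triples have product $1$, and $R$ has no element of order two, so the three signs agree. Thus $s'\sim s^{-1}$, which already shows that there is no third space.

So we are in the last case, and all three congruences \eqref{eq:square} hold. They say that the ideal of $\Z_k$ generated by the differences $s_i-s_j$ has square zero. Let $k/r$ generate this ideal, with $r\mid k$, and normalize $s_1=1$. Then
\[
r^2\mid k,\qquad s_i^{\pm1}=1\pm a_ik/r,\qquad\gcd(a_1-a_2,a_1-a_3,r)=1.
\]
Let $d=\gcd(a_i-a_j,r)$. Modulo $dk/r$, we have $s\sim(1,1,b)$ with $b=1+(a_l-a_i)k/r$, and Lemma~\ref{lem:repeated} gives $b\equiv b^{-1}$. So $d\mid2(a_l-a_i)$, whence $d\le2$. If $a_i+a_j\equiv2a_l\pmod r$, then multiplication by $s_l^2$ would show that $s^{-1}\sim s$. This proves \eqref{eq:five}.

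Conversely, assume \eqref{eq:five} and $r^2\mid k$, and let $s$ be the tuple of $L^+$, so that $s^{-1}$ is that of $L^-$. Let $m\mid k$ and $d=m/\gcd(m,k/r)$, which divides $r$. If two entries of $s$ agree modulo $m$, then $d\le2$, so $s\equiv s^{-1}\pmod m$. Otherwise, \eqref{eq:square} holds modulo $m$, and the sums \eqref{eq:three-term} for $s$ and $s^{-1}$ agree term by term. Hence all the coefficients $c_{x,y}$ agree, and $F_{L^+}=F_{L^-}$.

Finally, \eqref{eq:five} implies that $r\ge3$ and that the $a_i$ are distinct modulo $r$. An equivalence $s\sim s^{-1}$ would give a reflection $a\mapsto c-a$ of $\Z_r$ permuting the $a_i$. A reflection has at most two fixed points, so it would exchange some $a_i,a_j$ and fix $a_l$. This contradicts \eqref{eq:five}.
\end{proof}

\begin{remark}
For $k\le121$, the theorem gives one pair for each of $k=49,64,98$, two for $k=100$, and five for $k=121$. This agrees with the computer search in \cite[Table~1]{GLR}. By \eqref{eq:five}, the $a_i$ are distinct modulo every divisor $d>2$ of $r$. Under this condition, DeFord and Doyle \cite[Thm.~1]{DD} proved that $L^+$ and $L^-$ are isospectral on $p$-forms for all $p$. So all CR isospectral lens spaces of dimension five have this property, which is one direction of the correspondence suggested before \cite[Question~5.4]{GLR}.
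\end{remark}

\section{Elliptic CR manifolds with non-cyclic fundamental groups}\label{sec:noncyclic}

Non-cyclic examples were obtained in \cite[Thm.~7.5]{GLR} for $n=5$ and $n\ge7$. Here we find the exact range of dimensions and finish the classification for $n=3$. We use the groups of (G2) together with their complex conjugates. Note that $F_{\bar\Gamma}=F_\Gamma$ by \eqref{eq:sym}, and that the conjugate of $\Gamma(a,b,\rho,l)$ is $\Gamma(a,b,\rho,-l)$.

\begin{lemma}\label{lem:typeI}
The groups $\Gamma(a,b,\rho,l)$ and $\Gamma(a,b,\rho,l')$ are conjugate in $\Ut(d)$ if and only if $l\equiv l'\pmod{\gcd(b,d)}$.
\end{lemma}

\begin{proof}
Let $H=\langle A,B^d\rangle=\langle A\rangle\times\mu_b$. The elements that act on the commutator subgroup as the $\rho$-th power form the coset $BH$. For $h\in H$ we have $(Bh)^d=\xi_b^l\det(h)I$. Moreover $\det A=1$, because $\rho-1$ is prime to $a$. So the $d$-th powers of these elements form the set of scalars $\xi_b^l\mu_{b/\gcd(b,d)}$, which is thus a conjugacy invariant.

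Conversely, if the congruence holds, choose $\lambda\in\mu_b$ with $\lambda^d=\xi_b^{l'-l}$. A diagonal unitary matrix conjugates $\lambda B$ to the second generator of $\Gamma(a,b,\rho,l')$, and it commutes with $A$.
\end{proof}

\begin{theorem}\label{thm:noncyclic}
There exist CR isospectral non-equivalent elliptic CR manifolds of dimension $2n-1$ with non-cyclic fundamental groups if and only if $n\ge3$. They can be chosen to be diffeomorphic.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:three} excludes $n=2$. For $n\ge3$, take a prime $a\equiv1\pmod n$ and a residue $\rho$ of order $n$ modulo $a$. By Lemma~\ref{lem:typeI}, $\Gamma=\Gamma(a,n,\rho,1)$ and $\bar\Gamma$ are not conjugate in $\Ut(n)$. They have the same generating function, and they are conjugate in $\Ot(2n)$.
\end{proof}

\begin{theorem}\label{thm:noncyclic-five}
Let $\Gamma\in\FF_3$ be non-cyclic. Up to equivalence, exactly two elliptic CR manifolds of dimension five have the spectrum of $M_\Gamma$, namely $M_\Gamma$ and $M_{\bar\Gamma}$. Consequently $N(3)=2$, and in dimension five the spectrum determines the generating function.
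\end{theorem}

\begin{proof}
The only possible involution in $\Gamma$ is $-I$, which has determinant $-1$. So the determinant is injective on a Sylow $2$-subgroup, which is therefore cyclic. By (G1) and (G2), we may take $\Gamma=\Gamma(a,b,\rho,l)$ with $d=3$ and $3\mid b$. Here $a>1$, and $a$ is odd because it is prime to both $\rho$ and $\rho-1$. By Lemma~\ref{lem:typeI}, $\Gamma$ and $\bar\Gamma$ are not conjugate.

Let $m$ be the odd part of $ab=|\Gamma|/3$. An element outside $H=\langle A,B^3\rangle$ has its cube in $\mu_b$, so its order is prime to $a$. Hence $\Gamma$ has no element of order $3m$, and its elements of order $m$ lie in $H$. They are the generators of $\Gamma_{m,s}$, where $s=(1,\theta,\theta^2)$, $\theta\equiv\rho\pmod a$ and $\theta\equiv1\pmod{m/a}$. By Lemma~\ref{lem:visible}, $V(s)=\{1,\theta,\theta^2\}$.

Let $M_{\Gamma'}$ be CR isospectral to $M_\Gamma$. The coefficients $c_{x,y}$ of odd order agree for the two groups. Since $\chi_{0,0}=1$, the sum of $c_{x,y}(0,0)$ over all $x,y$ of a given order counts the elements of that order. Thus $\Gamma'$ has no element of order $3m$, so it is not cyclic, and we may write $\Gamma'=\Gamma(a',b',\rho',l')$.

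The coefficients of order $m$ now give $\theta'=\theta^{\pm1}$. Replacing the abstract generator $B$ of $\Gamma'$ by its inverse if necessary, we may assume that $\theta'=\theta$. Since $a=m/\gcd(m,\theta-1)$, we get $a'=a$, $b'=b$ and $\rho'\equiv\rho\pmod a$. As $l'\equiv\pm l\pmod3$, Lemma~\ref{lem:typeI} shows that $\Gamma'$ is conjugate to $\Gamma$ or to $\bar\Gamma$. The last assertions follow by combining this with Theorem~\ref{thm:five}.
\end{proof}

These two theorems answer \cite[Question~7.7]{GLR} in the affirmative and \cite[Question~7.8]{GLR} in the negative.

\end{document}
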